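\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bi}{\mathbf i}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Tor}{\mathop{\mathrm{Tor}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}\par\medskip}

\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}
\newtheorem{Definition}[subsection]{Definition}

\begin{document}
\title{Foldings and Donkin pairs.}
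\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\section{Summary}
We prove the graph automorphism part of Brundan's conjecture for all
symmetrizable Kac--Moody groups. In fact no automorphism is needed.
Whenever one symmetrizable generalized Cartan matrix folds onto another,
every integral Weyl module for the first has a Weyl filtration for the
second. This holds over $\Z$ if no edge is folded onto itself, and over
$\Z[1/2]$ in general (theorem \ref{main}).

The proof uses neither a classification nor a computer. If at most two
vertices are identified at a time, a Frobenius splitting reduces the problem
to rank two. Other foldings are reached by unfolding both diagrams to the
same tree. For folded edges we also need Enomoto's symmetric crystals.

\section{Preliminaries}
A \emph{diagram} is a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$
that is symmetrizable: $a_{ij}m_j=a_{ji}m_i$ for certain positive rational
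numbers $m_i$. We also view it as a graph. The set $I$ may be countably
infinite, but each vertex must have finitely many neighbours.
The Kac--Moody algebra of $A$ over $\Q$ has generators $e_i$, $f_i$, $h_i$,
with $[h_i,e_j]=a_{ij}e_j$. See \cite{Kac} for its basic theory.

The ground ring $\Lambda$ is $\Z$ or $\Z[1/2]$. Let $U$ be the Hopf algebra
over $\Lambda$ generated by the divided powers $f_i^{(n)}$, and $U_+$ its
augmentation ideal. For $J\subset I$ we similarly have $U_J$ and $U_{J,+}$.
We give $f_i$ degree $\alpha_i$. A degree $\beta=\sum\beta_i\alpha_i$ has
height $|\beta|=\sum\beta_i$. A weight is a finitely supported family of
integers $\lambda=(\lambda_i)$, the eigenvalues of the $h_i$.
For $\lambda$ dominant put
\begin{equation}\label{pres}
\Delta_J(\lambda)=U\Big/\sum_{i\in J}\sum_{n>\lambda_i}Uf_i^{(n)},
\qquad \Delta(\lambda)=\Delta_I(\lambda).
\end{equation}
The ideals $\sum_{n>m}Uf_i^{(n)}$ and $\sum_{n>m}f_i^{(n)}U$ are spanned by
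subsets of the canonical basis \cite{Kas91}, \cite[Ch.~14]{Lusztig}.
So $\Delta(\lambda)$ is the Weyl module, that is, the minimal integral form
of the irreducible module of highest weight $\lambda$. Likewise
$\Delta_J(\lambda)$ is an integral form of a parabolic Verma module. It is
integrable for the vertices in $J$.

A \emph{lattice} is a free graded $\Lambda$-module
$M=\bigoplus_{\beta\geq0}M_\beta$, of finite rank in each height, with the
following structure. The space $M\otimes\Q$ is a graded integrable module,
$M_\beta$ has weight $\lambda-\beta$ for some fixed $\lambda$, and $M$ is
stable under all $e_i^{(n)}$ and $f_i^{(n)}$. We call the degree $\beta$
\emph{dominant} if $\lambda-\beta$ is dominant. Put
$$M_U=M/U_+M,\qquad M^{[d]}=\sum_{|\beta|\leq d}UM_\beta .$$
The $M^{[d]}$ are submodules.

Suppose $x\in M_\beta$ has weight $\mu$. Since the weights of a rational
$SL_2$-module are symmetric about zero, we have for $n\geq0$
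\begin{equation}\label{sl2}
f_i^{(n)}x\in\sum_{l>0}U_{\{i\}}M_{\beta-l\alpha_i}
\qquad\mbox{whenever }n>\mu_i.
\end{equation}
Hence $M_U$ lives in dominant degrees, and (\ref{pres}) gives surjections
\begin{equation}\label{layer}
\bigoplus_{|\beta|=d}\Delta(\lambda-\beta)\otimes(M_U)_\beta
\longrightarrow M^{[d]}/M^{[d-1]}.
\end{equation}
Further, (\ref{pres}) shows that $\Tor_1^U(\Lambda,\Delta(\lambda))$ lives
in the degrees $n\alpha_i$ with $n>\lambda_i$. So it vanishes in dominant
degrees. These observations are equally valid over a field.

We say that a lattice $M$ is \emph{$n$-Weyl} if $M_U$ is torsion free in
heights at most $n$.

\begin{Lemma}\label{nWeyl}
\begin{enumerate}
\item A lattice $M$ is $n$-Weyl if and only if $M^{[d]}/M^{[d-1]}$ is a
direct sum of Weyl modules for each $d\leq n$.
\item Let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices, with
$M''$ $n$-Weyl. Then $M$ is $n$-Weyl if and only if $M'$ is.
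\end{enumerate}
\end{Lemma}

\paragraph{Proof}
By complete reducibility, (\ref{layer}) is bijective over $\Q$. So it is
bijective when its source is torsion free. Conversely, $M_U$ and
$M^{[d]}/M^{[d-1]}$ agree in height $d$. In the second part
$\Tor_1^U(\Lambda,M'')$ vanishes in dominant degrees of height at most $n$,
by the first part. So $0\to M'_U\to M_U\to M''_U\to0$ is exact in these
heights.\qed

Thus $M$ has a Weyl filtration exactly when $M_U$ is torsion free.
Such a filtration may be infinite, but it is finite in each height.

\begin{Definition}
Let $A$, $\bar A$ be diagrams. A \emph{folding} $\pi:A\to\bar A$ is a
surjection $I\to\bar I$ with the two properties below. We identify
$X\in\bar I$ with its fibre.
\begin{enumerate}
\item As a subdiagram, each fibre $X$ is a disjoint union of copies of
$A_1$, or a disjoint union of copies of $A_2$. Put $c_X=1$ or $c_X=2$
accordingly.
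\item $c_X\sum_{i\in X}a_{ij}=\bar a_{XY}$ for all $X$, $Y$ and all
$j\in Y$.
\end{enumerate}
The folding is \emph{orthogonal} if all $c_X$ equal one. If it is not, we
take $\Lambda=\Z[1/2]$.
\end{Definition}

The operators
$$\bar e_X=c_X\sum_{i\in X}e_i,\qquad \bar f_X=\sum_{i\in X}f_i,\qquad
\bar h_X=c_X\sum_{i\in X}h_i$$
turn a lattice for $A$ into a lattice for $\bar A$. Indeed the sums are
finite on each vector, the commutation relations are immediate, and the
Serre relations follow from integrability. The divided powers preserve the
lattice, because in type $A_2$ one has
$\exp t(f_1+f_2)=\exp(tf_1/2)\exp(tf_2)\exp(tf_1/2)$.
We write $\bar U$ for the algebra $U$ of $\bar A$.

\begin{Definition}
The folding $\pi$ is \emph{Donkin} if every Weyl module for $A$ has a Weyl
filtration as a lattice for $\bar A$.
\end{Definition}

If one passes to a field and takes graded duals, it follows that dual Weyl
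modules restrict to modules with a good filtration. In finite type this is
the usual notion of a Donkin pair.

\begin{Example}
The orbits of a group of diagram automorphisms of a finite diagram give a
folding, provided they are of finite type. Think of $E_6\to F_4$,
$A_{2n}\to B_n$, $E_7^{(1)}\to E_6^{(2)}$ or $D_4^{(1)}\to A_2^{(2)}$.
The folding $B_3\to G_2$ does not come from a group.
The folding $A\sqcup A\to A$ is Donkin if and only if tensor products of
Weyl modules have Weyl filtrations.
Up to conventions, orthogonal foldings are the furlings of Webster
\cite{Webster}.
\end{Example}

\begin{Remark}
In finite type, Levi subgroups and tensor products were treated by Donkin
\cite{Donkin} and Mathieu \cite{Mat90}. Brundan \cite{Brundan} conjectured
that fixed groups of graph automorphisms, and of involutions in odd
characteristic, also give Donkin pairs. Van der Kallen \cite{vdK} finished
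the verification and asked for a proof without cases. Fargues and Scholze
\cite[VIII.5]{FS} found one for solvable groups of automorphisms of order
prime to the characteristic.

For Kac--Moody algebras the Levi case and the tensor product case follow
from canonical bases \cite{Lusztig}, \cite{BW}. The methods used in finite
type for graph automorphisms do not carry over. In particular the pairing
criterion of \cite{vdK} rests on the self duality of the Steinberg module,
and this fails already in affine type \cite{Mat96}.
\end{Remark}

By lemma \ref{nWeyl}, restriction along a Donkin folding preserves Weyl
filtrations. So a folding that is a composite of Donkin foldings is Donkin.
One may also cancel.

\begin{Lemma}\label{cancel}
Let $\rho:A'\to A$ be an orthogonal folding and $\pi:A\to\bar A$ a folding.
If $\rho$ and $\pi\rho$ are Donkin, then so is $\pi$.
\end{Lemma}

\paragraph{Proof}
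We show by induction on $n$ that each Weyl module $\Delta(\lambda)$ for $A$
is $n$-Weyl for $\bar A$. For $n=0$ this is clear. Choose a dominant weight
for $A'$ that restricts to $\lambda$, and let $M$ be its Weyl module.
As a lattice for $A$ it has $M^{[0]}=\Delta(\lambda)$, and $M/M^{[0]}$ is
filtered by Weyl modules that are generated in positive height.
By induction these are $n$-Weyl for $\bar A$, hence so is $M/M^{[0]}$.
Since $\pi\rho$ is Donkin, so is $M$. Apply lemma \ref{nWeyl}.\qed

\begin{Remark}\label{local}
The problem is local in two ways. First, the degree $\beta$ part of
$\Delta(\lambda)_{\bar U}$ involves only the fibres over the support of
$\beta$. So if the fibres are finite, one may assume that $I$ is finite.
Second, the part of $\Delta(\lambda)_{\bar U}$ of height at most $n$
depends only on $\lambda$ and on the subdiagram of vertices within distance
$n$ of the support of $\lambda$, together with its map to $\bar I$.
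\end{Remark}

\section{Canonical splittings}
In this section $I$ is finite and everything is tensored with
$k=\mathbb F_p$. The graded dual $M^\vee$ of a left module is a right
module, by $(x\cdot u)(m)=x(um)$. Let $C=U^\vee$. This is the coordinate
ring of a pro-unipotent group scheme $\bU$, with one parameter subgroups
$y_i(t)=\sum t^nf_i^{(n)}$. The group $H^1(\bU,M^\vee)$ is the graded dual
of $\Tor_1^U(k,M)$.

For $c\in C$ let $d_i(c)$ be the degree in $t$ of $c(u\,y_i(t))$, with $u$
generic. Then
$$\nabla_J(\lambda):=\Delta_J(\lambda)^\vee=
\{\,c\in C\mid d_i(c)\leq\lambda_i\mbox{ for }i\in J\,\},$$
and $\nabla(\lambda)=\nabla_I(\lambda)$ is the dual Weyl module.

For a word $\bi=(i_1,\ldots,i_m)$ put
$c_\bi=c(y_{i_1}(t_1)\cdots y_{i_m}(t_m))\in k[t_1,\ldots,t_m]$.
Call $\bi$ \emph{long for $\beta$} if every word of length at most
$|\beta|$ is a subword. Then $c\mapsto c_\bi$ is injective on $C_\beta$.
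Let $\phi_0$ be the standard Frobenius splitting of a polynomial ring.
It sends a monomial to its $p$-th root if there is one, and to zero
otherwise.

We need Mathieu's canonical splitting in the following form.

\begin{Proposition}\label{splitting}
There is a linear map $\phi:C\to C$ with $\phi(c)_\bi=\phi_0(c_\bi)$ for
all words $\bi$. In other words,
\begin{equation}\label{phi}
\phi(c)\bigl(f_{i_1}^{(n_1)}\cdots f_{i_m}^{(n_m)}\bigr)=
c\bigl(f_{i_1}^{(pn_1)}\cdots f_{i_m}^{(pn_m)}\bigr).
\end{equation}
In particular $\phi(c^p)=c$ and $d_i(\phi(c))\leq d_i(c)/p$.
\end{Proposition}

\paragraph{Proof}
Put $\phi=0$ in degrees that are not divisible by $p$. Let
$c\in C_{p\beta}$. Choose $\lambda$ with $c\in\nabla(p\lambda)$ and a word
$\bi$ that is long for $\beta$. The $t_l$ are coordinates on an open subset
of the Bott--Samelson variety $Z$ of $\bi$. We use two theorems of Mathieu
\cite{Mat88}, \cite{Mat89}; compare \cite[2.2]{BK} and \cite{Kato}.
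The map $\nabla(\lambda)\to H^0(Z,{\cal L}_\lambda)$ is surjective, and
$\omega_Z^{-1}={\cal O}(\partial Z)\otimes{\cal L}_\rho$, where $\rho$ is
the weight with all $\rho_i=1$.

The equation of $\partial Z$ times the section $1\in\nabla(\rho)$ is an
anticanonical section. On our chart it is $t_1\cdots t_m$. So its
$(p-1)$-st power extends $\phi_0$ to $Z$. Therefore $\phi_0$ maps
$H^0(Z,{\cal L}_{p\lambda})$ to $H^0(Z,{\cal L}_\lambda)$, and
$\phi_0(c_\bi)=c'_\bi$ for some $c'\in\nabla(\lambda)_\beta$.
As $\bi$ is long, $\phi(c)=c'$ satisfies (\ref{phi}) for all monomials.\qed

The next lemma adapts the main argument of \cite{Mat90} to Kac--Moody
groups.

\begin{Lemma}\label{Mathieu}
Let $I'\supset I$ be a finite set and
$R=\bigoplus_{\gamma\in\N^{I'}}R_\gamma$ a commutative graded $k$-algebra
with finite dimensional pieces. Assume that $R=M^\vee$ for a graded
integrable module $M$ over the hyperalgebra of $A$, that $R_\gamma$ has a
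weight which depends additively on $\gamma$, and that multiplication is a
module map. Assume there are linear maps $\psi:R_{p\gamma}\to R_\gamma$ with
$$\psi(x^p)=x,\qquad\psi(x\cdot f_i^{(pn)})=\psi(x)\cdot f_i^{(n)}.$$
Then $R$ has a good filtration, meaning that $M$ has a Weyl filtration.
In particular $H^1(\bU,R)$ vanishes in dominant degrees.
\end{Lemma}

\paragraph{Proof}
Let $R(\gamma)$ consist of the $x$ for which $x\cdot U$ lives in the degrees
$\gamma+\N^I$. By the triangular decomposition it is a submodule.
Let $\gamma$ have dominant weight $\mu$. The dual of (\ref{layer}) gives a
module map
$$\ell_\gamma:R(\gamma)\to\nabla(\mu)\otimes R_\gamma^\bU,\qquad
\ell_\gamma(x)(u)=(x\cdot u)_\gamma .$$
The other components of that dual map vanish on $R(\gamma)$. So it suffices
to show that each $\ell_\gamma$ is surjective.

We have $R(\gamma)R(\gamma')\subset R(\gamma+\gamma')$, and the $\ell_\gamma$
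are multiplicative. By the hypothesis and (\ref{phi}), the map $\psi$ sends
elements of $R(p\gamma)$ whose degree is divisible by $p$ into $R(\gamma)$,
and on such elements $\ell_\gamma\psi=(\phi\otimes\psi)\ell_{p\gamma}$.

Let $x\in R_\gamma^\bU$ and $\xi\in\nabla(\mu)_\delta$.
Let $L\subset\nabla(\mu)$ be the submodule generated by $1$. Since
$\ell_\gamma(x)=1\otimes x$, the image of $\ell_\gamma$ contains
$L\otimes x$. So the image of $\ell_{q\gamma}$ contains $L^q\otimes x^q$,
where $L^q$ is the span of the $q$-fold products. Choose $\bi$ long for
$\delta$. We claim that there are $q=p^e$ and $\eta\in L^q$, of degree
$q\delta$, with $\eta_\bi=\xi_\bi^q$. Then $\phi^e(\eta)=\xi$. Applying
$\psi^e$ to a homogeneous preimage of $\eta\otimes x^q$, we get a preimage
of $\xi\otimes x$.

To prove the claim we may extend scalars to $\bar k$. Let $G$ be the
Kac--Moody group \cite{Tits}, with Borel subgroup $B$ and minimal parabolics
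$P_i$, and let $v$ be the generator of $\Delta(\mu)$. As the $P_i/B$ are
complete, $Y=P_{i_1}\cdots P_{i_m}\bar kv$ is a closed cone in a finite
dimensional subspace of $\Delta(\mu)$.

The functions in $L$ separate the points of $G\bar kv$. Indeed $L$ is stable
under $G$ and separates the points of $\bar kv$. If $g\in BwB$ and
$gv\notin\bar kv$, then $w\mu\neq\mu$, and the extremal function of weight
$w\mu$ in $L$ vanishes on $\bar kv$ but not at $gv$.
So $L$ defines an injective homogeneous map on $Y$. Such a map is finite and
purely inseparable onto its image. Hence some $\xi^q$ agrees on $Y$ with an
element of $L^q$. Take its component of degree $q\delta$ and evaluate at
$y_{i_1}(t_1)\cdots y_{i_m}(t_m)v$.\qed

\section{The folded unipotent group}
Because of the imaginary roots it is not obvious that $\bar U\to U$ stays
injective modulo $p$.

\begin{Proposition}\label{embedding}
If $\pi$ is orthogonal and $I$ is finite, then $\bar U\to U$ is a split
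injection of $\Z$-modules.
\end{Proposition}

\paragraph{Proof}
We may precompose $\pi$ with another orthogonal folding. Take the $m_i$
integral and replace $i$ with $m_i$ vertices. As $a_{ij}m_j=a_{ji}m_i$, we
can draw edges so that each vertex over $j$ has $-a_{ij}$ edges to vertices
over $i$, for $i\neq j$. So we may assume that $A$ is symmetric.

List the fibres as $X_1,\ldots,X_r$ and put $X_{l+r}=X_l$.
Consider finitely supported sequences $x=(x_1,x_2,\ldots)$ of nonnegative
integers, and put
$\bar f^{(x)}=\bar f_{X_1}^{(x_1)}\bar f_{X_2}^{(x_2)}\cdots$.
Say that adding $1$ to $x_l$ is \emph{permitted} if $l\leq r$ or
\begin{equation}\label{permit}
x_{l-r}+x_l+\sum_{l-r<s<l}\bar a_{X_lX_s}x_s<0.
\end{equation}
The Kashiwara embedding \cite{Kas93}, \cite{NZ} realizes the crystal of
$\bar U$ as the set of sequences obtained from zero by the following
operators. The operator for $X$ adds $1$ at the first position where
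$x_l+\sum_{s>l}\bar a_{X_lX_s}x_s$ takes its maximum over the $l$ with
$X_l=X$. Comparing $l$ with $l-r$, one sees that this step is permitted.
So in each degree $\beta$ we have a set $S$ of sequences, all reached by
permitted steps, whose cardinality is the rank of $\bar U_\beta$.

Let $\Pi$ be the complex preprojective algebra of $A$. We claim that for
$x\in S$ there is a $\Pi$-module $P=\bigoplus_lP_l$ with these properties.
The space $P_l$ has dimension $x_l$ and is supported on $X_l$. The arrows
map $P_l$ to $P_{l+1}\oplus\cdots\oplus P_{l+r-1}$. The module is generated
by $P_1\oplus\cdots\oplus P_r$.

We follow the permitted steps. If $l\leq r$, add a simple summand.
If $l>r$, the preprojective relation gives for each $i\in X_l$ a complex
$$P_{l-r,i}\longrightarrow\bigoplus_{\mbox{\scriptsize edges }ij}P_{s(j),j}
\longrightarrow P_{l,i}.$$
Here $s(j)$ is the index between $l-r$ and $l$ with $j\in X_{s(j)}$.
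The second map is surjective. The dimensions of the middle terms add up to
$-\sum_{l-r<s<l}\bar a_{X_lX_s}x_s$. So by (\ref{permit}) one of these
complexes has homology in the middle. For that $i$, the cokernel of the first
map has a quotient that maps onto $P_{l,i}$ with one dimensional kernel.
Replace $P_{l,i}$ with this quotient, and let the outgoing arrows factor
through the old $P_{l,i}$. The relations still hold, and the claim follows.

By Lusztig \cite[\S12]{Lus91}, the nilpotent module $P$ defines a linear map
$\delta_x:U\to\Z$. Its value on $f_{i_1}^{(n_1)}\cdots f_{i_m}^{(n_m)}$ is
the Euler characteristic of the variety of chains of submodules
$P=P^0\supset\cdots\supset P^m=0$ with $P^{l-1}/P^l$ of dimension $n_l$ and
supported at $i_l$. There are no edges inside a fibre. So
$\delta_x(\bar f^{(y)})$ is the Euler characteristic of the variety of
chains with $P^{l-1}/P^l$ of dimension $y_l$ and supported on $X_l$.

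Now the largest quotient of $\bigoplus_{s\geq l}P_s$ that is supported on
$X_l$ is $P_l$. Therefore $\delta_x(\bar f^{(y)})$ is one if $y=x$, and zero
if $y>x$ lexicographically. So the composite
$\bar U_\beta\to U\to\Z^S$ is surjective. By the rank it is bijective.\qed

\section{Elementary foldings}
\begin{Definition}
An orthogonal folding is \emph{elementary} if its fibres have at most two
elements, and if for any two fibres $X$, $Y$ with two elements, switching
the vertices in both is an automorphism of the subdiagram $X\cup Y$.
\end{Definition}

\begin{Theorem}\label{elementary}
An elementary folding is Donkin.
\end{Theorem}

\begin{Example}\label{tensor}
This covers $E_6\to F_4$, $A_{2n-1}\to C_n$, $D_{n+1}\to B_n$ and
$B_3\to G_2$, in all characteristics. It also covers $A\sqcup A\to A$, so
tensor products preserve Weyl filtrations. In the proof we use this last
fact only for $SL_2$.
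\end{Example}

By remark \ref{local} we may take $I$ finite. We work over $k=\mathbb F_p$
and grade everything by the degrees for $\bar A$. By proposition
\ref{embedding}, the unipotent group $\bV$ of $\bar A$ is a closed subgroup
of $\bU$. Its one parameter subgroups are $\bar y_X(t)=\prod_{i\in X}y_i(t)$.
Let $N=C^\bV=k[\bV\backslash\bU]$.

\begin{Lemma}\label{stable}
If $c\in C$ is left invariant under $\bar y_X$, then so is $\phi(c)$.
In particular $\phi(N)\subset N$.
\end{Lemma}

\paragraph{Proof}
If $X$ has one element, use (\ref{phi}). If $X=\{i,i'\}$, invariance means
that $c_\bi$ is a polynomial in $t_1-t_2,t_3,t_4,\ldots$ for each word that
starts with $i,i'$. Let $g$ be a monomial in $t_3,t_4,\ldots$. Then
$\phi_0((t_1-t_2)^ng)$ is $(t_1-t_2)^{n/p}\phi_0(g)$ if $p$ divides $n$, and
zero otherwise.\qed

It is well known that compatibly split ideals generate a distributive
lattice \cite{Bez}. Here that idea gives a basis.

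\begin{Proposition}\label{basis}
There is a homogeneous basis of $N$ so that every subspace
$\{\,c\in N\mid d_i(c)\leq n\,\}$ is spanned by basis elements.
\end{Proposition}

\paragraph{Proof}
Consider the branching algebra
$$\cR=\bigoplus_{\nu\in\N^I}(N\cap\nabla(\nu))\,s^\nu\subset N[s_i:i\in I].$$
It is stable under $\phi\otimes\phi_0$. If $d_i(c)<p\nu_i$, then
$d_i(\phi(c))<\nu_i$. So any ideal of $\cR$ that is generated by square free
monomials in the $s_i$ is stable too, and is therefore radical.

Number the variables and suppose $s_lx\in(s_1,\ldots,s_{l-1})$. Then
$(s_lx)^2$ lies in $(s_ls_1,\ldots,s_ls_{l-1})$, and hence so does $s_lx$.
Thus $x\in(s_1,\ldots,s_{l-1})$. So the $s_i$ form a regular sequence and
$\cR$ is a free graded $k[s]$-module. Choose a homogeneous basis
$\{b\,s^{\nu(b)}\}$. For every $\nu$, the $b$ with $\nu(b)\leq\nu$ form a
basis of $N\cap\nabla(\nu)$.\qed

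\begin{Lemma}\label{ranktwo}
If $J\subset I$ has at most two elements, then $H^1(\bV,\nabla_J(\lambda))$
vanishes in the degrees that are dominant for $\bar A$.
\end{Lemma}

\paragraph{Proof}
Let $J_0$ be the union of the fibres that are contained in $J$, and
$\bV_0\subset\bV$ the unipotent group of these fibres. Let $\bK$ be the
kernel of the retraction $\bV\to\bV_0$, and $K\subset\bar U$ its
hyperalgebra.

We first show that $K$ and $U_J$ have no nonzero primitive element in
common. Suppose $x$ is a homogeneous one. Its degree involves a fibre
outside $J_0$. As $x\in U_J$, that fibre is $X=\{i,i'\}$ with $i\in J$ and
$i'\notin J$. So $x$ has positive degree in $X$, but degree zero in $i'$.
Let $Y$ be the other fibre that meets $J$, if there is one.
If $Y$ is absent, or has two elements, or is not joined to $X$, then an
automorphism of $X\cup Y$ switches $i$, $i'$ and fixes $x$. This is absurd.

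So $Y=\{j\}$, with $a_{ij}=-a$, $a_{i'j}=-a'$ and $a_{ji}=a_{ji'}=-b$ all
negative. The complete bipartite graph on $a+a'$ and $b$ vertices folds
orthogonally onto $X\cup Y$. By proposition \ref{embedding} the image of $x$
in its algebra is nonzero. This image is invariant under all permutations of
the $a+a'$ vertices, because $x\in\bar U$. It has degree zero in $a'$ of
these vertices, hence in all of them. This is absurd too.

It follows that the coalgebra map $K\otimes U_J\to U$ is injective, and that
$U$ is free over $K\otimes U_J^{\mathrm{op}}$ \cite[3.9, 4.4]{MM}.
As $\Delta_J(\lambda)$ is obtained by tensoring up from $U_J$, it is free
over $K$. So
$$H^1(\bV,\nabla_J(\lambda))=H^1(\bV_0,\nabla_J(\lambda)^\bK).$$

The ideal $K_+\bar U$ is the sum of the $\bar U_\beta$ with $\beta$
involving a fibre outside $J_0$. So $K_+\Delta_J(\lambda)$ is stable under
the $\bar e_X^{(n)}$ and $\bar f_X^{(n)}$ with $X\subset J_0$. Thus
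$\nabla_J(\lambda)^\bK$ is an integrable module for the diagram $\pi(J_0)$.
It suffices to show that it has a good filtration.

Suppose first that $J$ is not a fibre with two elements. Then the fibres in
$J_0$ are single vertices. A function $c$ is $\bK$-invariant if and only if
$c\cdot u$ is invariant under $\bar y_X$ for all monomials $u\in U_{J_0}$
and all $X\not\subset J_0$. By (\ref{phi}) and lemma \ref{stable} this
property is preserved by $\phi$. So lemma \ref{Mathieu} applies to
$R=\bigoplus_{n\geq0}\nabla_J(n\lambda)^\bK$, with $\psi=\phi$.

Now suppose $J=X=\{i,i'\}$. Let $\bQ$ be the kernel of the retraction from
$\bU$ onto the unipotent group of $J$. Then $\bK\subset\bQ$, and
$$\nabla_J(\lambda)^\bK=R\otimes\nabla(\lambda_i)\otimes\nabla(\lambda_{i'}),
\qquad R=\nabla_J(0)^\bK=k[\bK\backslash\bQ].$$
The last two factors are dual Weyl modules for the $SL_2$ of $X$. So it
suffices to show that $R$ has a good filtration. Restriction to $\bQ$
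identifies $\{\,c\in N\mid d_{i'}(c)\leq0\,\}$ with $R$, and this algebra is
stable under $\phi$. For $c$ in it and $g\in\bQ$ we have
$$c(\bar y_X(t)\,g\,\bar y_X(-t))=c(g\,y_i(-t)).$$
So the action of $\bar y_X(t)$ on $R$ becomes right translation by
$y_i(-t)$. By (\ref{phi}), lemma \ref{Mathieu} applies once more.\qed

\subsubsection*{Proof of Theorem \ref{elementary}.}
Let $\beta$ be a degree that is dominant for $\bar A$. As $U$ is free over
$\bar U$, we have $H^1(\bV,C)=0$. So a class in
$H^1(\bV,\nabla(\lambda))_\beta$ is given by some $c\in C_\beta$ that is
invariant modulo $\nabla(\lambda)$. By lemma \ref{ranktwo} there are $c_i$
and $c_{ij}$ in $N_\beta$ with
$$c-c_i\in\nabla_{\{i\}}(\lambda),\qquad
c-c_{ij}\in\nabla_{\{i,j\}}(\lambda).$$
Expand them in the basis of proposition \ref{basis}. If $d_i(b)>\lambda_i$,
then $b$ has the same coefficient in $c_i$ as in $c_{ij}$. So its coefficient
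in $c_i$ is the same for all $i$ with $d_i(b)>\lambda_i$. Let
$c'\in N_\beta$ have these common coefficients, taking zero when there is no
such $i$. Then $d_i(c'-c_i)\leq\lambda_i$ for all $i$. So
$c-c'\in\nabla(\lambda)$ and the class vanishes.

Return to $\Z$. We have shown that
$\Tor_1^{\bar U}(\Z,\Delta(\lambda)/p\Delta(\lambda))$ vanishes in dominant
degrees. This group maps onto the $p$-torsion of $\Delta(\lambda)_{\bar U}$.
As $p$ is arbitrary, $\Delta(\lambda)_{\bar U}$ is torsion free.\qed

\begin{Remark}
Proposition \ref{basis} fails for a fibre with three elements. If three
isolated vertices are folded to one, then in height one the conditions
$d_i\leq0$ cut out three different lines in a plane.
\end{Remark}

\section{Unfolding}
For a connected diagram $A$, let $T(A)$ be the simply laced tree, with
vertices coloured by $I$, in which each vertex of colour $j$ has $-a_{ij}$
neighbours of colour $i$ for $i\neq j$, and none of colour $j$.
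It is unique up to isomorphism, and so is the tree with a root of given
colour. The colouring is an orthogonal folding $T(A)\to A$.

\begin{Proposition}\label{tree}
The folding $T(A)\to A$ is Donkin.
\end{Proposition}

\paragraph{Proof}
Let $\tilde A$ be the universal cover of the graph $A$, each edge keeping
its two Cartan integers. Then $T(\tilde A)=T(A)$, so we may treat
$\tilde A\to A$ and $T(\tilde A)\to\tilde A$ separately. In both cases we
choose a root and a radius $r$. We will reproduce the coloured ball of
radius $r$ around the root by a finite tower of elementary foldings.
By theorem \ref{elementary} and remark \ref{local} this suffices.

Consider $\tilde A\to A$. Suppose the subdiagram of $A$ on the ball of radius
$r$ is not a tree. Then some closed walk at the root, of length at most
$2r+1$, uses some edge exactly once. Take two copies of $A$ and cross the two
copies of that edge. This double cover is an elementary folding. At a lift of
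the root it has fewer closed walks of length at most $2r+1$. So after
finitely many steps the ball is a tree. It is then isomorphic to the ball in
$\tilde A$.

Next let $A$ be a tree, and let $i$, $j$ be neighbours with $a_{ij}<-1$.
Deleting their edge cuts $A$ in two. Replace the part that contains $i$ with
two copies, containing $i'$ and $i''$ respectively, and put
$$a_{i'j}=-1,\qquad a_{i''j}=a_{ij}+1,\qquad a_{ji'}=a_{ji''}=a_{ji}.$$
The result is a tree, hence symmetrizable, and it has an elementary folding
onto $A$. If the root was doubled, we keep the copy on the side of $i'$.

Suppose all edges in the ball of radius $d$ are simply laced. Apply the
operation with $j$ at distance $d$ and $i$ at distance $d+1$, until all such
$a_{ij}$ equal $-1$. Then apply it, with the roles reversed, to each edge
between these two levels that is still not simply laced. That makes the edge
simply laced and changes nothing else in the ball of radius $d+1$.
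So in finitely many steps the ball of radius $r$ becomes simply laced.
It is then isomorphic to the ball in $T(A)$.\qed

\begin{Theorem}\label{orthogonal}
Every orthogonal folding is Donkin, over $\Z$.
\end{Theorem}

\paragraph{Proof}
A Weyl module for $A$ is a finite tensor product of Weyl modules for
components of $A$, and each component folds onto a component of $\bar A$.
So by example \ref{tensor} we may take $A$ connected. The composite
$T(A)\to A\to\bar A$ is then isomorphic to $T(\bar A)\to\bar A$.
Use proposition \ref{tree} twice and apply lemma \ref{cancel}.\qed

\section{More Donkin pairs}
We turn to fibres of type $A_2$. Already for $A_{2n}\to B_n$ these escape
the three weight criterion of \cite{vdK}. They escape lemma \ref{stable} as
well, and we will take the required basis from elsewhere.

Let $A$ be finite and symmetric. Let $\sigma$ be an involution of $A$ without
fixed vertices, with $a_{i,\sigma i}\in\{0,-1\}$. Its orbits define a folding
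$A\to\bar A$.

Enomoto and Kashiwara \cite[\S2]{EK} define an algebra $\cB$ over $\Q(v)$.
It is generated by $E_i$, $F_i$ and commuting units $T_i=T_{\sigma i}$.
Conjugation by $T_i$ multiplies $E_j$ by $v^{a_{ij}+a_{\sigma i,j}}$ and
$F_j$ by the inverse. The $E_i$ satisfy the quantum Serre relations, so do
the $F_i$, and
$$E_iF_j=v^{-a_{ij}}F_jE_i+\delta_{ij}+\delta_{\sigma i,j}T_i .$$
This algebra has a triangular decomposition. Let $V$ be the irreducible
module generated by a vector $\omega$ with $E_i\omega=0$ and
$T_i\omega=\omega$. In \cite{EK} it is called $V_\theta(0)$. It is graded by
the degrees for $\bar A$, and $F_i\omega=F_{\sigma i}\omega$.
For $i\in X$, the operator $T_i$ acts in degree $\gamma$ by $v^{m/c_X}$,
where
$$m=m_X(\gamma)=-\sum_Y\bar a_{XY}\gamma_Y .$$

\begin{Theorem}[Enomoto \cite{Enomoto}]\label{Enomoto}
There is a homogeneous basis of $V$, containing $\omega$, and there are
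functions $\varepsilon_i$ from the basis to $\N$, with the following
properties. The $\Z[v,v^{-1}]$-span $V_\Z$ of the basis is stable under the
divided powers of the $F_i$. The submodule $\sum_{l\geq n}F_i^{(l)}V_\Z$ is
spanned by the $b$ with $\varepsilon_i(b)\geq n$.
\end{Theorem}

This is the lower global basis. It consists of simple perverse sheaves, and
$V_\Z$ is their Grothendieck group. The last assertion expresses the usual
triangularity: if $\varepsilon_i(b)=0$, then $F_i^{(n)}b$ is
$\tilde F_i^nb$ plus terms with $\varepsilon_i>n$.

We must identify $V$ at $v=1$. This starts in rank two. Let $X$ be a fibre,
$c=c_X$, and $\cB_X$ the algebra of the subdiagram $X$. Let $h(z)$ be the
Hilbert series of $U_X$, graded by height, and put
$\chi_m(z)=(1-z^{m+1})h(z)$.

\begin{Lemma}\label{Verma}
Let $m\geq0$. A nonzero graded highest weight module for $\cB_X$, with $T_i$
acting by $v^{m/c}$ on its generator, has Hilbert series at least $\chi_m$,
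coefficientwise.
\end{Lemma}

\paragraph{Proof}
The Verma module $M$ is the quantum analogue of $U_X$. Through Kashiwara's
nondegenerate form we view its elements as functions on words in $X$.
By the formulas in \cite[\S2]{EK},
$$(E_iu)(w)=u(iw)+v^{m/c-\sum_la_{iw_l}}\,u(w\,\sigma i).$$
Let $u\neq0$ be a singular vector of height $n>0$, so that $E_iu=0$ for
$i\in X$. Move the $n$ letters of a word to its end, one by one.
As $a_{ij}+a_{\sigma i,j}=2/c$ for all $i,j\in X$, we get
$$u(w)=(-1)^nv^{n(m-n+1)/c}\,u(\sigma w).$$
Using this twice, we see that $n=m+1$. This conclusion holds for negative
$m$ as well.

If there is no such $u$, then $M$ is irreducible and we are done. Otherwise
$u$ generates a Verma module $M'$ with parameter $-m-2$, and $M'$ is
irreducible by the above. Two independent choices of $u$ would give
$M'\oplus M'\subset M$. This is impossible, as the coefficients of $h$ grow
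polynomially.

Being irreducible, $M'$ is isomorphic to its contravariant dual. So it is
cofree over the algebra of the $E_i$, and over that algebra it is a graded
direct summand of $M$. Hence singular vectors of $M/M'$ lift to $M$.
It follows that $M/M'$ is irreducible. Its Hilbert series is $\chi_m$.\qed

\begin{Proposition}\label{flip}
The folding defined by $\sigma$ is Donkin over $\Z[1/2]$.
\end{Proposition}

\paragraph{Proof}
Specialize $V_\Z$ at $v=1$ and invert $2$. Reverse products, and change the
sign of one generator in each fibre. We obtain a right $U$-module $V_1$.
It is generated by $\omega$, and $\omega\bar f_X=0$ for all $X$. As $V_1$ is
torsion free, we get a surjection
$$W:=U/\bar U_+U\longrightarrow V_1 .$$
Suppose it is bijective. Then
$\Delta(\lambda)_{\bar U}=W/\sum_i\sum_{n>\lambda_i}Wf_i^{(n)}$ is free, by
theorem \ref{Enomoto}, and we are done. As $V_1$ is free, it suffices to
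prove bijectivity modulo each odd prime. So we reduce $W$ and $V_1$ modulo
such a prime. We fix $\beta\neq0$ and assume bijectivity in smaller heights.

We claim that $(WU_{J,+})_\beta\to V_1$ is injective if $J$ has at most two
elements.

Suppose $J$ is not a fibre. Then the $E_i$, $F_i$ with $i\in J$ satisfy the
relations of Kashiwara's boson algebra. So $V$ is free over the algebra of
these $F_i$ \cite[\S3.4]{Kas91}. Before and after specialization, the
coinvariants have as a basis the $b$ with $\varepsilon_i(b)=0$ for $i\in J$.
Comparing Hilbert series, we see that $V_1$ is free over $U_J$. Therefore
$$(W\otimes_{U_J}U_{J,+})_\beta=(V_1\otimes_{U_J}U_{J,+})_\beta$$
injects into $V_1$. This gives the claim.

Suppose $J=X$ is a fibre. For $n>0$ put $\gamma_n=\beta-n\alpha_X$ and
$m(n)=m_X(\gamma_n)$. Let $g_n$ be the number of $b$ of degree $\gamma_n$ with
$\varepsilon_i(b)=0$ for $i\in X$. It is the number of minimal generators of
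the $U_X$-module $W$ in that degree.

Let $Q$ be the Hopf kernel of $U\to U_X$. As $U=QU_X$, these generators may
be represented by elements $u\in Q$. In $W$ we have
$u\bar f_X^{(l)}=\pm\ad(\bar f_X^{(l)})u$. With its adjoint action $Q$ is
$\Delta_X(0)$, which is a rational module for the $SL_2$ of $X$.
By (\ref{sl2}), if $l>m(n)$, then $u\bar f_X^{(l)}$ lies in the
$U_X$-submodule generated by the degrees $\gamma_{n'}$ with $n'>n$.
So $g_n=0$ if $m(n)<0$. Otherwise each generator contributes a layer which
is a quotient of $U_X/\sum_{l>m(n)}\bar f_X^{(l)}U_X$. That module has Hilbert
series $\chi_{m(n)}$, since $U_X$ is free over the divided power algebra on
$\bar f_X$. We find
$$\dim(WU_{X,+})_\beta\leq\sum_{n>0}g_n\,[z^n]\chi_{m(n)}(z).$$

Now filter $V$ over $\Q(v)$ in the same manner, using the $b$ as generators.
The layers are nonzero highest weight modules for $\cB_X$. By lemma
\ref{Verma} the sum on the right is at most
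$\dim(\sum_{i\in X}F_iV)_\beta$. By theorem \ref{Enomoto} this equals
$\dim(V_1U_{X,+})_\beta$. So the surjection
$(WU_{X,+})_\beta\to(V_1U_{X,+})_\beta$ is bijective. The claim is proved.

Finally let $x\in W_\beta$ map to zero. Write $x=\sum_ix_i$ with
$x_i\in WU_{\{i\},+}$. The images of the $x_i$ add up to zero. Treating one
basis element at a time, we can write the image of $x_i$ as
$\sum_{j\neq i}y_{ij}$, with
$$y_{ij}=-y_{ji}\in V_1U_{\{i\},+}\cap V_1U_{\{j\},+}.$$
Lift $y_{ij}$ to $x_{ij}\in(WU_{\{i\},+})_\beta$. By the claim
$x_i=\sum_jx_{ij}$ and $x_{ij}=-x_{ji}$. So $x=0$.\qed

\begin{Theorem}\label{main}
Every folding of symmetrizable diagrams is Donkin. This holds over $\Z$ if
the folding is orthogonal, and over $\Z[1/2]$ in general.
\end{Theorem}

\paragraph{Proof}
By theorem \ref{orthogonal} and its proof we may assume that $A$ is
connected and that some $c_X$ equals two. Let $A^\circ$ be the diagram on
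$\bar I$ with entries $\bar a_{XY}/c_X$ off the diagonal. Take two copies of
$T(A^\circ)$, and join the two copies of each vertex whose colour $X$ has
$c_X=2$. This gives a connected simply laced diagram $D$, with an involution
that switches the copies.

The folding $D\to\bar D$ defined by this involution is Donkin, by proposition
\ref{flip} and remark \ref{local}. The colouring $\bar D\to\bar A$ is an
orthogonal folding. So the composite $T(D)\to D\to\bar D\to\bar A$ is Donkin.

Colour $T(D)$ and $T(A)$ by $\bar I$. In both trees a vertex of colour $Y$
has $-\bar a_{XY}/c_X$ neighbours of colour $X$ for $X\neq Y$, and $c_Y-1$
neighbours of colour $Y$. So they are isomorphic over $\bar A$.
Apply lemma \ref{cancel} to $T(A)\to A\to\bar A$.\qed

\begin{Corollary}[Graph automorphisms]
Let $G$ be a simply connected symmetrizable Kac--Moody group over a field, and
$\Gamma$ any group of graph automorphisms. Let $H$ be the Kac--Moody group
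obtained by folding the orbits of finite type. If one of them contains an
$A_2$, assume that the characteristic is not two. Then every dual Weyl module
$\nabla_G(\lambda)$ has a good filtration for $H$. The dimensions of its
spaces of $H$-highest weight vectors are, degree by degree, the same as in
characteristic zero. The map $\nabla_G(\lambda)\to\nabla_H(\lambda|_H)$ is
surjective.
\end{Corollary}

\paragraph{Proof}
Let $J$ be the union of the orbits of finite type. By the canonical basis,
$\Delta(\lambda)/U_{J,+}\Delta(\lambda)$ is torsion free. So for the
subdiagram $J$ the module $\Delta(\lambda)$ is a direct sum of lattices with
a Weyl filtration. A diagram of finite type with a transitive group of
automorphisms consists of copies of $A_1$ or of copies of $A_2$. So theorem
\ref{main} applies to $J$. Pass to the field and dualize.\qed

\begin{Remark}
If $G$ has finite type, then $H$ maps onto the connected fixed point group,
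and we recover the known results on graph automorphisms without cases. This
includes $E_6\to F_4$ in characteristic two and triality in characteristic
three, where the order of $\Gamma$ is not invertible.

The other half of Brundan's conjecture concerns arbitrary involutions.
We have not treated it for infinite dimensional $G$. For an inner involution
a simple root of the fixed group may involve many vertices, and then our
reduction to rank two does not apply.
\end{Remark}

\end{document}
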